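\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ad}{\triangleright}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\Large\bf SCREENINGS AND VERTEX OPERATORS OF\\
$U_q(\widehat{sl}(M|N))$ AT EVERY RANK AND LEVEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bosonize the vertex operators of $U_q(\widehat{sl}(M|N))$ for every
finite-dimensional irreducible representation and every level, and prove their
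intertwining property. This settles a conjecture of Kojima for
$U_q(\widehat{sl}(M|1))$. His formula holds for the $2^M$-dimensional typical
representations in all ranks, and needs a shift of arguments for every other
typical representation. We also extend the screening currents to the critical level.
For $M\neq N$ and generic level, we show that the joint kernel of the screening
operators is the irreducible vacuum module.
\end{abstract}

\section{Introduction}

To compute correlation functions from a free field realization, one needs screening
currents and bosonic formulae for the vertex operators \cite{FR}.
For $U_q(\widehat{sl}(2))$ at an arbitrary level, both are available
\cite{KQS,Matsuo}. Awata, Odake and Shiraishi \cite{AOS} bosonized
$U_q(\widehat{sl}(M))$ and its screening currents. They proposed a vertex operator
and left its intertwining property open. After the case $M=2$ of Zhang and Gould
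\cite{ZG}, Kojima \cite{K1,K2} treated $U_q(\widehat{sl}(M|1))$. He obtained screening
currents away from the critical level. He also proposed vertex operators for the
$2^M$-dimensional typical representation $V_\alpha$, and verified them for $M\leq4$
at level $k=\alpha$. In \cite{K3} he conjectured the analogous formula for all
typical representations. The bosonization and the screening currents were later
extended to $U_q(\widehat{sl}(M|N))$ \cite{K4}, the latter for $k\neq N-M$.

We prove the following results, for every $q$ with $0<|q|<1$. The case $N=0$ is included.
\begin{enumerate}
\item[(1)] At every level, each finite-dimensional irreducible representation of
$U_q(\widehat{sl}(M|N))$ has an explicit bosonized vertex operator
(Theorem \ref{thm:main}). The representation may be atypical, and need not be an
evaluation module. Where the usual exponential is singular, as at the critical level,
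it is replaced by a twist of the Fock space.
\item[(2)] The formulae of \cite{K2} hold for all $M$, without the condition $k=\alpha$.
For every other typical representation the conjecture of \cite{K3} is false, and we
correct it (Theorem \ref{thm:typical}).
\item[(3)] The screening relation has a form that holds at every level
(Theorem \ref{thm:screen}). At the critical level, the screening current is an
intertwiner exactly at the roots of a Bethe equation.
\item[(4)] For $M\neq N$ and generic level, the screening operators cut out
the irreducible vacuum module (Theorem \ref{thm:kernel}).
\end{enumerate}

The proof of (1) needs no matrices for the representation. We show that an operator
commuting with the currents $X_i^+(z)$ cannot have negative weight. This forces the
elementary vertex operator to generate an irreducible module under the adjoint action.

The model for (3) is the work of Feigin, Frenkel and Reshetikhin at $q=1$ \cite{FFR}.
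The $q$-Wakimoto realization at the critical level was used in \cite{FR2}.
The model for (4) is the theorem of Feigin and Frenkel at $q=1$ \cite{Frenkel};
see \cite{AFN} for $\widehat{sl}(M|1)$. Wakimoto modules with a formal deformation
parameter, and their screening operators for $\widehat{sl}(2)$, were studied by
Sevostyanov \cite{Sev}. We do not construct the Felder complex at rational level,
and we do not study the convergence of Jackson integrals.

Section 2 fixes the superalgebra and its adjoint action. Section 3 recalls the
bosonization, and proves the generic irreducibility of the Fock-Wakimoto module and
the statement on weights. Section 4 deals with screening currents and section 5 with
vertex operators. Appendix A contains a coproduct computation, and appendix B
the computation of a Hilbert series.

\section{Quantum affine superalgebra $U_q(\widehat{sl}(M|N))$}

We fix $q$ with $0<|q|<1$ and a value of $\log q$, and write
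$[a]=(q^a-q^{-a})/(q-q^{-1})$ and $[x,y]_\xi=xy-(-1)^{|x||y|}\xi yx$, with $[x,y]=[x,y]_1$.
Let $M\geq1$, $N\geq0$, $n=M+N-1\geq1$ and $(M,N)\neq(1,1)$. Put $g=M-N$.

\subsection{Chevalley generator}

Let $\nu_i=1$ for $i\leq M$ and $\nu_i=-1$ for $i>M$, and let
$(\epsilon_i|\epsilon_j)=\nu_i\delta_{i,j}$ for $1\leq i,j\leq n+1$.
With the null root $\delta$, put
\[
\alpha_i=\epsilon_i-\epsilon_{i+1}\ (1\leq i\leq n),\quad
\theta=\epsilon_1-\epsilon_{n+1},\quad \alpha_0=\delta-\theta,\quad
A_{i,j}=(\alpha_i|\alpha_j).
\]
Let $R$ and $\widehat R$ be the lattices spanned by $\alpha_1,\dots,\alpha_n$ and by
$\alpha_0,\dots,\alpha_n$, with positive cones $R_+$ and $\widehat R_+$.
The root $\epsilon_i-\epsilon_j+m\delta$, and the pair $(i,j)$, are called odd if
$\nu_i\neq\nu_j$ and even otherwise. Define $\rho$ by $2(\rho|\alpha_i)=A_{i,i}$.
Then $(\rho|\delta)=g$.

The Hopf superalgebra $U=U_q(\widehat{sl}(M|N))$ \cite{Yamane} has generators
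$h_i,K_i^{\pm1}=q^{\pm h_i},e_i,f_i$ $(0\leq i\leq n)$ with
\begin{gather}
[h_i,e_j]=A_{i,j}e_j,\quad [h_i,f_j]=-A_{i,j}f_j,\quad
[e_i,f_j]=\delta_{i,j}\frac{K_i-K_i^{-1}}{q-q^{-1}},\label{chev}\\
\Delta(e_i)=e_i\otimes1+K_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes K_i^{-1}+1\otimes f_i.\nonumber
\end{gather}
The $h_i$ are primitive and commute with each other. We will not use the relations of
Serre type. The antipode is $S$ and the counit is $\varepsilon$. We put
$c=h_0+\dots+h_n$, $C^{\pm1/2}=q^{\pm c/2}$, and $K_\beta=\prod K_i^{\beta_i}$ for
$\beta=\sum\beta_i\alpha_i$.

\subsection{Drinfeld realization}

By \cite{Yamane} (see also \cite{K2,K4}), $U$ is also generated by the Cartan elements
and $X^\pm_{i,l}$, $h_{i,m}$ $(1\leq i\leq n,\ l\in\Z,\ m\neq0)$. In the normalization
of \cite{K2} they satisfy
\begin{align}
&[h_{i,m},h_{j,l}]=\delta_{m+l,0}\frac{[A_{i,j}m][cm]}{m},\qquad
[h_{i,m},X^\pm_{j,l}]=\pm\frac{[A_{i,j}m]}{m}C^{\mp|m|/2}X^\pm_{j,m+l},\label{D1}\\
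&[X^+_{i,m},X^-_{j,l}]=\delta_{i,j}
\frac{C^{(m-l)/2}\psi^+_{i,m+l}-C^{-(m-l)/2}\psi^-_{i,m+l}}{q-q^{-1}},\label{D2}\\
&[X^\pm_{i,m+1},X^\pm_{j,l}]_{q^{\pm A_{i,j}}}
+[X^\pm_{j,l+1},X^\pm_{i,m}]_{q^{\pm A_{i,j}}}=0\quad(A_{i,j}\neq0),\label{D3}
\end{align}
and $[X^\pm_{i,m},X^\pm_{j,l}]=0$ if $A_{i,j}=0$. Here
\[
\sum_m\psi^\pm_{i,m}z^{-m}=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{\pm m>0}h_{i,m}z^{-m}\Big).
\]
We put $X_i^\pm(z)=\sum_mX^\pm_{i,m}z^{-m-1}$. For $1\leq a\leq b\leq n$ define
\[
Y_{a,a}=X^-_{a,1},\quad Y_{a,b}=[f_b,Y_{a,b-1}]_{q^{-\nu_b}},\qquad
Z_{a,a}=X^+_{a,-1},\quad Z_{a,b}=[Z_{a,b-1},e_b]_{q^{\nu_b}}.
\]
Then $e_i=X^+_{i,0}$ and $f_i=X^-_{i,0}$ for $i\geq1$. Up to non-zero constants,
\begin{equation}\label{e0}
e_0=Y_{1,n}K_\theta^{-1},\qquad f_0=K_\theta Z_{1,n}.
\end{equation}

\subsection{Adjoint action}

Our modules are $R$-graded, and ``weight'' refers to this grading. On weight $\beta$,
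$h_i$ acts as a constant plus $(\alpha_i|\beta)$, and the parity is that of $\beta$.
For $M\neq N$ this is the usual weight decomposition, up to a shift.
We call a vector {\it singular} if all $X^+_{i,m}$ annihilate it. By (\ref{D1}) and
(\ref{D2}), the $h_{i,m}$ preserve singular vectors, and a singular vector of weight
$\beta$ generates a module with weights in $\beta-R_+$.

Let $\cN$ be the subalgebra generated by the $X^+_{i,m}$ and $C^{\pm1/2}$.
Formulae of the following kind go back to \cite{CP}; see \cite{Zhang} for superalgebras
at level zero. Appendix A proves the version that we need.

\begin{prop}\label{prop:cop}
We have $\Delta(\cN)\subset U\otimes\cN$. If $v$ lies in a module of level $k$ and $w$ is
a singular vector in a module of level zero, then
\[
X^+_{i,m}(v\otimes w)=X^+_{i,m}v\otimes w,\qquad
h_{i,m}(v\otimes w)=h_{i,m}v\otimes w+q^{k(m+|m|/2)}v\otimes h_{i,m}w.
\]
\end{prop}

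Let $F,F'$ be modules of level $k$, and let ${\rm Hom}(F,F')$ be the span of the linear maps
of definite weight. It is a module of level zero under
\[
x\ad T=\sum(-1)^{|x_{(1)}|(|x_{(2)}|+|T|)}x_{(2)}\,T\,S^{-1}(x_{(1)}).
\]
In particular,
\begin{equation}\label{adj}
e_i\ad T=[e_i,T]K_i^{-1},\qquad
f_i\ad T=f_iT-(-1)^{|f_i||T|}K_i^{-1}TK_if_i .
\end{equation}
The evaluation map $v\otimes T\mapsto(-1)^{|v||T|}Tv$ is $U$-linear.

\begin{cor}\label{cor:sing}
An operator $T$ is singular if and only if $[X^+_{i,m},T]=0$ for all $i,m$.
In that case $[h_{i,m},T]=q^{k(m+|m|/2)}\,h_{i,m}\ad T$.
\end{cor}

\pf Suppose that $T$ supercommutes with $\cN$, and let $x\in\cN$. Since $x_{(2)}\in\cN$,
we may move $T$ to the left of $x_{(2)}$. This gives $x\ad T=\varepsilon(x)T$.
For the other assertions, apply the evaluation map to Proposition \ref{prop:cop}. \qed

\section{Bosonization of $U_q(\widehat{sl}(M|N))$}

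\subsection{Boson}

Let $k\in\C$ and $\kappa=k+g$. We call $k$ {\it regular} if $[\kappa m]\neq0$ for all $m>0$.
We use bosons $a^i_m$ $(1\leq i\leq n)$, $b^{i,j}_m$ $(1\leq i<j\leq n+1)$, and
$c^{i,j}_m$ for the even pairs. Their non-zero commutators are
\[
[a^i_m,a^j_{-m}]=\frac{[\kappa m][A_{i,j}m]}{m},\quad
[b^{i,j}_m,b^{i,j}_{-m}]=-\nu_i\nu_j\frac{[m]^2}{m},\quad
[c^{i,j}_m,c^{i,j}_{-m}]=\frac{[m]^2}{m},
\]
and $[b_0^{i,j},Q_b^{i,j}]=-\nu_i\nu_j$, $[c_0^{i,j},Q_c^{i,j}]=1$.
The $e^{Q_b^{i,j}}$ of distinct odd pairs anticommute. For a boson $x$ we write
\[
x(z)=-\sum_{m\neq0}\frac{x_m}{[m]}z^{-m}+Q_x+x_0\log z,\qquad
x_\pm(z)=\pm(q-q^{-1})\sum_{\pm m>0}x_mz^{-m}\pm x_0\log q,
\]
and we put $\cA^i_\pm(z)=\exp a^i_\pm(q^{\pm\kappa/2}z)$.

Let $G$ be the direct sum of the Fock spaces of $b,c$ over all integral charges
$\mu_{i,j}=-b_0^{i,j}$, where $c_0^{i,j}=\mu_{i,j}$ for even pairs. For $p\in\C^n$ let
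\[
F(p)=\C[a^i_{-m}\,|\,m>0]\otimes G,\qquad a_0^i=p_i .
\]
A vector of charge $\mu$ and oscillator level $r$ has
\[
\mbox{weight }-\sum\mu_{i,j}(\epsilon_i-\epsilon_j),\qquad
\mbox{degree }\ r+\sum_{(i,j)\ \rm odd}\mu_{i,j}(\mu_{i,j}-1)/2 .
\]
The vacuum is $|0\rangle$. A hat over a space denotes the direct product of its
components of fixed degree.

\subsection{Bosonization}

\begin{thm}{\rm\cite{AOS,K1,K4}}\label{thm:bos}
For every $k$, there are normally ordered expressions in the bosons that satisfy the
Drinfeld relations of level $k$. They have the following properties.
\begin{enumerate}
\item[(a)] $X^+_i(z)$ involves neither $a$ nor $k$. With $G_i^\pm(z)$ independent of $a$,
\[
X_i^-(z)=\cA^i_+(z)G_i^+(z)+\cA^i_-(z)G_i^-(z),\qquad
h_{i,m}=q^{-g|m|/2}a^i_m+(\mbox{terms linear in }b_m).
\]
On weight $\beta$, $h_i$ acts as $p_i+(\alpha_i|\beta)$. The operator $X^\pm_{i,m}$ has
weight $\pm\alpha_i$ and degree $-m$.
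\item[(b)] $X_i^+(z)$ and $G^\pm_i(z)$ are finite sums of exponentials in the fields
$b_\pm^{r,s}$, $(b+c)^{r,s}$ (even pairs) and $b^{r,s}$ (odd pairs), with coefficients
in $\C+\C z^{-1}$. Their matrix elements are entire in $k$. They preserve the kernel of
each $\eta_0^{r,s}={\rm Res}_z:e^{c^{r,s}(z)}:$.
\item[(c)] Let $N\geq1$. Identify the pair $(r,s)$ for $(M|N)$ with the pair
$(r+1,s+1)$ for $(M+1|N)$. For a suitable choice of the free constants in \cite{K4},
the currents $\overline X{}^+_i$ for $(M+1|N)$ are
\[
\overline X{}^+_1(z)=B_0(z),\qquad \overline X{}^+_{i+1}(z)=B_i(z)+B_i'(z)X^+_i(qz).
\]
Here $B_i,B'_i$ involve only the pairs $(1,s)$, and $B_i'$ is an exponential in the
fields $b_+^{1,s}$.
\end{enumerate}
\end{thm}

Properties (a)--(c) are read off from the explicit formulae in \cite[\S3.2]{K4} and
\cite[\S3]{AOS}. We use nothing else about these formulae.

\begin{dfn}
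A twist is a family $\chi$ of power series
\[
\chi_i^\pm(z)=\exp\Big(\pm(q-q^{-1})\sum_{\pm m>0}\sigma_{i,m}q^{-\kappa|m|/2}z^{-m}\Big),
\qquad\sigma_{i,m}\in\C .
\]
The twisted generators are obtained by substituting $a^i_m\mapsto a^i_m+\sigma_{i,m}$,
that is, $\cA^i_\pm(z)\mapsto\chi_i^\pm(z)\cA_\pm^i(z)$.
\end{dfn}

\begin{lem}\label{lem:twist}
If the $\chi_i^+$ are polynomials in $z^{-1}$, the twisted generators make $F(p)$ a module
$F(p,\chi)$. If the $\chi_i^-$ are polynomials in $z$, they make $\widehat F(p)$ a module
$\widehat F(p,\chi)$.
\end{lem}

\pf Replace $\sigma_{i,m}$ by $s^{|m|}\sigma_{i,m}$. Over $\C[[s]]$ the substitution
respects commutators and normal ordering, so it preserves the relations. In the first case
each generator raises the degree by a bounded amount, and in the second it lowers the degree
by a bounded amount. Hence every matrix element of a product of generators is a polynomial
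in $s$. Put $s=1$. \qed

\subsection{Fock-Wakimoto module}

Let $\cG\subset G$ be the joint kernel of the $\eta_0^{r,s}$. The Fock-Wakimoto module is
$\cF(p)=\C[a^i_{-m}]\otimes\cG$. We define $\cF(p,\chi)$ and $\widehat\cF(p,\chi)$ in the
same way.

To compute the character, count a vector of weight $\beta$ and degree $d$ as
$e^{\beta-d\delta}$. Put $t=e^{-\delta}$, $x=e^{\epsilon_j-\epsilon_i}$ and
$(x;t)=\prod_{r\geq0}(1-xt^r)$. An odd pair $(i,j)$ contributes $(-x;t)(-t/x;t)$,
by the triple product identity. For an even pair, $\eta_0$ maps $c$-charge $\mu$ to $\mu+1$
and lowers the oscillator level by $\mu+1$, and ${\rm Ker}\,\eta_0={\rm Im}\,\eta_0$.
So an even pair contributes
\[
\frac1{(t;t)^2}\sum_{\mu\in\Z}x^\mu\sum_{r\geq0}(-1)^rt^{r(r+1)/2+\mu r}
=\frac1{(x;t)(t/x;t)},
\]
by the classical partial fraction expansion of the right side. Therefore
\begin{equation}\label{char}
{\rm ch}\,\cF(p)=\mathsf H:=
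\frac{\prod_{\alpha\ \rm odd}(1+e^{-\alpha})}{\prod_{\alpha\ \rm even}(1-e^{-\alpha})}.
\end{equation}
The products run over the positive roots of $\widehat{sl}(M|N)$, with $m\delta$ counted
$n$ times.

Put $q_{i,j}=(-1)^{|\alpha_i||\alpha_j|}q^{A_{i,j}}$. On the free algebra in
$x_0,\dots,x_n$ define
\[
\partial^L_i(x_{j_1}\cdots x_{j_r})=\sum_{s:\,j_s=i}\Big(\prod_{u<s}q_{i,j_u}\Big)
x_{j_1}\cdots x_{j_{s-1}}x_{j_{s+1}}\cdots x_{j_r},
\]
and define $\partial_i^R$ likewise with $u>s$. There is a symmetric bilinear form with
$(1,1)=1$, $(x_ix,y)=(x,\partial_i^Ly)$ and $(xx_i,y)=(x,\partial^R_iy)$.
The quotient by its radical is the Nichols algebra
$\cB=\bigoplus_{\gamma\in\widehat R_+}\cB_\gamma$. Appendix B proves the following for
our fixed $q$.

\begin{lem}\label{lem:hilb}
If $M\neq N$, then $\sum_\gamma(\dim\cB_\gamma)e^{-\gamma}=\mathsf H$.
\end{lem}

\begin{thm}\label{thm:irr}
Let $M\neq N$. For $(p,k)$ outside a countable union of proper analytic subsets of
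$\C^{n+1}$, the vectors $f_{j_1}\cdots f_{j_r}|0\rangle$ span $\cF(p)$, and the functionals
$\langle0|e_{i_1}\cdots e_{i_r}$ span its graded dual. In particular $\cF(p)$ is irreducible.
\end{thm}

\pf Put $p_0=k-\sum_{i\geq1}p_i$ and fix $\gamma=\sum\gamma_i\alpha_i$. Consider the matrix
$\langle0|e_{i_r}\cdots e_{i_1}f_{j_1}\cdots f_{j_r}|0\rangle$, indexed by words of total
root $\gamma$. Its entries are Laurent polynomials in $q^{p_0},\dots,q^{p_n}$.
For a word $y$ in the $f_j$ of total root $\gamma'$, (\ref{chev}) gives
\[
(q-q^{-1})\,e_iy|0\rangle=q^{p_i-(\alpha_i|\gamma'-\alpha_i)}(\partial_i^Ly)|0\rangle
+q^{-p_i}y'|0\rangle,
\]
where $y'$ does not depend on $(p,k)$. So the coefficient of the top monomial
$\prod q^{p_i\gamma_i}$ is the Gram matrix of the form above, with its rows rescaled.
For generic $(p,k)$ the rank is therefore at least $\dim\cB_\gamma$.
By Lemma \ref{lem:hilb} and (\ref{char}), this is the full dimension of the component
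$\cF(p)_{-\gamma}$. \qed

The next proposition involves neither $p$ nor $k$. This allows us to pass from generic
parameters to all parameters.

\begin{prop}\label{prop:comm}
Let $M,N$ be arbitrary. If a non-zero operator $T:\cG\to\widehat\cG$ of weight $\beta$
supercommutes with all $X^+_{i,m}$, then $\beta\in R_+$.
\end{prop}

\pf Suppose $\beta\notin R_+$. First let $M\neq N$, and choose $(p,k)$ as in Theorem
\ref{thm:irr}. By Corollary \ref{cor:sing}, $1\otimes T$ is a singular vector of
${\rm Hom}(\cF(p),\widehat\cF(p))$. The weights of $W=U\ad(1\otimes T)$ lie in
$\beta-R_+$, which does not contain $0$. Hence $\langle0|T'|0\rangle=0$ for all $T'\in W$.

Since $\langle0|f_j=0$, the second formula in (\ref{adj}) and induction on $r$ give
$\langle0|T'f_{j_1}\cdots f_{j_r}|0\rangle=0$ for all $T'\in W$. Thus $\langle0|T'=0$.
The first formula in (\ref{adj}) and another induction give
$\langle0|e_{i_1}\cdots e_{i_r}T'=0$. Thus $W=0$, a contradiction.

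Now let $M=N$. Extend $T$ to the space $\cG$ for $(M+1|N)$ by the identity on the pairs
$(1,s)$. By Theorem \ref{thm:bos}(c), the extension supercommutes with all
$\overline X{}^+_i(z)$. So the first case applies. \qed

\section{Screening current}

\subsection{Screening current}

For regular $k$, the screening current $S_i(t):F(p)\to\widehat F(p-\alpha_i)$ of
\cite{AOS,K2,K4} is
\[
S_i(t)=E_i(t)\widetilde S_i(t),\qquad
E_i(t)=t^{-p_i/\kappa}:\exp\Big(\sum_{m\neq0}\frac{a^i_m}{[\kappa m]}q^{-\kappa|m|/2}t^{-m}\Big):.
\]
Here $(p-\alpha_i)_j=p_j-A_{i,j}$. The current $\widetilde S_i(t)$ is given in
\cite[\S4]{K4} and \cite[\S4]{AOS}. It has the properties in Theorem \ref{thm:bos}(b), and
its coefficient of $t^{-m-1}$ has weight $\alpha_i$ and degree $-m$.
These papers show that $S_i(t)$ supercommutes with $h_{j,m}$ and $X^+_j(w)$, and that
\begin{equation}\label{known}
[X_j^-(w),S_i(t)]=\frac{\varsigma_i\,\delta_{i,j}}{(q-q^{-1})wt}
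\Big(\delta(q^\kappa t/w):\cA^i_-(w)E_i(t):-\,\delta(q^{-\kappa}t/w):\cA^i_+(w)E_i(t):\Big).
\end{equation}
Here $\delta(x)=\sum_{m\in\Z}x^m$, we have $a_0^i=p_i$ on the right, and the sign
$\varsigma_i$ depends on the normalization. On the supports of their delta functions, the two
normally ordered products are the same operator in $w$. So the right side is a total difference.

The factor $E_i(t)$ diverges at $\kappa=0$. We replace it by a change of twist. Put
\[
\omega_A(x)=\frac{1-q^{A-\kappa}x}{1-q^{-A-\kappa}x}\in\C[[x]].
\]
Choose $t\in\C^*$ and polynomials $P_j^\pm(w)\in\C[w^{\mp1}]$ with constant term $1$. Define
\[
\chi_j^+=P_j^+,\quad\chi_j^-=P_j^-\,\omega_{A_{i,j}}(w/t),\qquad
\chi_j'^+=P^+_j\,\omega_{A_{i,j}}(t/w),\quad\chi_j'^-=P_j^- .
\]

\begin{thm}\label{thm:screen}
For every $k\in\C$, the operator
$\widetilde S_i(t):F(p,\chi)\to\widehat F(p-\alpha_i,\chi')$ supercommutes with $h_j$,
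$h_{j,m}$ and $X^+_j(w)$. Moreover,
\[
[X_j^-(w),\widetilde S_i(t)]=\frac{\varsigma_i\,\delta_{i,j}}{(q-q^{-1})wt}
\Big(\delta(q^\kappa t/w)P_i^-(w)\cA^i_-(w)-\delta(q^{-\kappa}t/w)P_i^+(w)\cA^i_+(w)\Big).
\]
\end{thm}

At the critical level $k=-g$ the $a^i_m$ are central. Setting $a_m^i=0$ for $m\neq0$ gives
modules $\cG(p,\chi)$ and $\widehat\cG(p,\chi)$ on the spaces $\cG$ and $\widehat\cG$.

\begin{cor}\label{cor:crit}
At $k=-g$, the operator
$\widetilde S_i(t):\cG(p,\chi)\to\widehat\cG(p-\alpha_i,\chi')$ supercommutes with $U$
if and only if $t$ satisfies the Bethe equation $q^{2p_i}P_i^+(t)=P_i^-(t)$.
\end{cor}

For regular $k$ and $p=0$, the current $S_i(t)$ contains only integral powers of $t$.
So we have screening operators
\[
Q_i={\rm Res}_t\,S_i(t):\cF(0)\to\cF(-\alpha_i).
\]
By (\ref{known}) they supercommute with $U$.

\begin{thm}\label{thm:kernel}
Let $M\neq N$, and assume $q^{2kd}\notin q^{\Z}$ for all integers $d\geq1$. Then
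$\bigcap_{i=1}^n{\rm Ker}\,Q_i=U|0\rangle$, and this is the irreducible vacuum module of level $k$.
\end{thm}

\subsection{Proof}

\noindent$\bullet$ {\it Proof of Theorem \ref{thm:screen} and Corollary \ref{cor:crit}.}
First let $k$ be regular and $P^\pm_j=1$. Write $E_i(t)=t^{-p_i/\kappa}E_-E_+$.
The annihilation part $E_+$ is invertible on $F(p)$, and the creation part $E_-$ is
invertible on $\widehat F(p-\alpha_i)$. The commutators of the $a^i_m$ give
\[
E_+\cA^j_-(w)=\omega_{A_{i,j}}(w/t)\cA_-^j(w)E_+,\qquad
\cA^j_+(w)E_-=\omega_{A_{i,j}}(t/w)E_-\cA_+^j(w).
\]
Write $x_\chi$ for the twisted action of $x\in U$. Then $E_+x=x_\chi E_+$ and
$xE_-=E_-x_{\chi'}$. Cancelling $E_\pm$ from the known relations of $S_i(t)$ proves the theorem
in this case.

Next, twist both modules by $P^\pm$, as in the proof of Lemma \ref{lem:twist}. Since $\chi^+$ and
$\chi'^-$ are polynomials, all matrix elements are polynomials in $s$, and we may put $s=1$.
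Finally, the matrix elements of the resulting identities are entire in $k$, and regular
levels are dense. This proves the theorem.

In the corollary, the right side of the commutator with $X^-_i(w)$ is a non-zero multiple of
$\delta(t/w)\big(q^{-p_i}P_i^-(t)-q^{p_i}P^+_i(t)\big)$. \qed

\noindent$\bullet$ {\it Proof of Theorem \ref{thm:kernel}.}
The hypothesis implies that $k$ is regular. Let $L$ be the joint kernel. It is a submodule,
graded by weight and degree.

We first compute $L$ in degree zero. This part of $\cF(0)$ has the basis of lattice vectors
$|\mu\rangle$ with $\mu_{r,s}\geq0$ for even pairs and $\mu_{r,s}\in\{0,1\}$ for odd pairs.
Let ${\bf 1}_{r,s}$ be the unit charges, with ${\bf 1}_{r,r}=0$. The zero modes in the formula
for $\widetilde S_i(t)$ give the following. If $\mu_{i+1,s}=0$ for all $s$, then
\[
Q_i|\mu\rangle=\sum_{s>i}c_s(\mu)\,[\mu_{i,s}]\,|\mu-{\bf 1}_{i,s}+{\bf 1}_{i+1,s}\rangle,
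\qquad c_s(\mu)\neq0 .
\]
Distinct pairs $(\mu,s)$ give distinct vectors on the right. Let $v\in L$ have degree zero,
and suppose that row $i+1$ of $\mu$ vanishes for every $|\mu\rangle$ occurring in $v$. Then
$Q_iv=0$ forces row $i$ to vanish too. Descending from $i=n$, we get $v\in\C|0\rangle$.

Next we use the Casimir operator $\Omega$ of appendix B. It is $1$ plus a sum of terms
ending in some $e_i$. Define $\Lambda$ by $(\Lambda|\alpha_i)=p_i$ for $0\leq i\leq n$. For
generic $(p,k)$, $\cF(p)$ is the irreducible module of highest weight $\Lambda$, by
Theorem \ref{thm:irr}. So $\Omega$ acts on $\cF(p)_{-\gamma}$ as
$q^{2(\Lambda+\rho|\gamma)-(\gamma|\gamma)}$. By continuity this holds for all $(p,k)$.
For $p=0$ and degree $d$, this scalar lies in $q^{2kd+\Z}$.

A non-zero graded subquotient of $\cF(0)$ contains a non-zero homogeneous vector annihilated by
$e_0,\dots,e_n$. On this vector $\Omega=1$, so its degree is zero. Hence every non-zero
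graded submodule of $L$ contains $|0\rangle$, and $L/U|0\rangle=0$. \qed

\section{Vertex operator}

\subsection{Level-zero representation}

Let $\ell=(l_i,l_{i,m})$ be a family of complex numbers, and put $l=(l_1,\dots,l_n)$.
We write $L(\ell)$ for the irreducible level-zero module generated by a singular vector $w_+$
of weight $0$ with
\[
h_iw_+=l_iw_+,\qquad h_{i,m}w_+=l_{i,m}w_+ .
\]
Any module generated by such a vector has weights in $-R_+$, and its weight $0$ space is
$\C w_+$. It has $L(\ell)$ as its unique irreducible quotient.

Every finite-dimensional irreducible level-zero module is some $L(\ell)$, up to a shift of
grading and parity. Indeed, the $h_{i,m}$ commute, so they have a common eigenvector in a
maximal weight space. By duality, every such module is also of the form $W^{*S}$ with
$W=L(\ell)$. Let $w_+^*\in W^{*S}$ be the lowest vector, dual to $w_+$. The pairing
$W^{*S}\otimes W\to\C$ is invariant, so Proposition \ref{prop:cop} gives
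\begin{equation}\label{dual}
h_iw_+^*=-l_iw^*_+,\qquad h_{i,m}w_+^*=-l_{i,m}w_+^* .
\end{equation}
For $z\in\C^*$, the module $W_z$ is obtained by multiplying the actions of
$X^\pm_{i,m}$ and $h_{i,m}$ by $z^m$.

\subsection{Vertex operator}

\begin{dfn}\label{dfn:elem}
The elementary vertex operator $\phi:F\to F'$ attached to $\ell$ and $z$ is either of the following.
\begin{enumerate}
\item[(i)] Let $M\neq N$ and let $k$ be regular. Take $F=F(p)$, $F'=\widehat F(p+l)$ and
\[
\phi=\phi_\ell(z)=\ :\exp\Big(\sum_{m\neq0}\sum_{i,j=1}^n
\frac{m\,l_{i,m}}{[\kappa m]}B_{i,j}(m)\,q^{\kappa|m|/2}(q^kz)^m\,a^j_{-m}\Big):.
\]
Here $B(m)$ is the inverse of the matrix $([A_{i,j}m])_{1\leq i,j\leq n}$, whose determinant is
$\pm[m]^{n-1}[gm]$.
\item[(ii)] Let $M,N,k$ be arbitrary. Choose polynomials $\chi_i^+$ and $\chi_i'^-$ with constant
term $1$, and determine $\chi_i^-$ and $\chi'^+_i$ by
\[
\chi_i'^\pm(w)/\chi_i^\pm(w)=\exp\Big(\pm(q-q^{-1})\sum_{\pm m>0}l_{i,m}(q^kz/w)^m\Big).
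\]
Take $F=F(p,\chi)$ and $F'=\widehat F(p+l,\chi')$, and let $\phi$ be the inclusion of vector spaces.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:main}
Let $\ell$ and $p$ be arbitrary, and put $W=L(\ell)$. In both cases of Definition \ref{dfn:elem},
\[
U\ad\phi\simeq W_z,\qquad\phi\mapsto w_+ .
\]
If $W$ is finite-dimensional, there is a unique operator
\[
\Phi(z):F\longrightarrow F'\otimes W_z^{*S},\qquad\Phi(z)\,x=\Delta(x)\,\Phi(z)\quad(x\in U),
\]
whose $w_+^*$-component is $\phi$. If $w_a=u_aw_+$ $(u_a\in U)$ is a homogeneous basis of $W_z$, then
\[
\Phi(z)=\sum_a(u_a\ad\phi)\otimes w_a^* .
\]
The same statements hold for the Fock-Wakimoto submodules.
\end{thm}

\pf We begin with the Fock-Wakimoto submodules. The operator $\phi$ is the identity on the factor
$\cG$, so it commutes with all $X^+_{i,m}$. In both cases, Theorem \ref{thm:bos}(a) gives
\[
[h_i,\phi]=l_i\phi,\qquad[h_{i,m},\phi]=q^{k(m+|m|/2)}z^ml_{i,m}\,\phi .
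\]
By Corollary \ref{cor:sing}, $\phi$ is singular and $h_{i,m}\ad\phi=z^ml_{i,m}\phi$. So there is a
surjection $U\ad\phi\to W_z$, and its kernel has weights in $-R_+\setminus\{0\}$.

Suppose the kernel is non-zero. Take a non-zero element $T$ of it whose weight has maximal height.
Then $T$ is singular, so it supercommutes with all $X^+_{i,m}$. These operators do not involve $a$.
Hence each matrix element of $T$ in the factor $\C[a^i_{-m}]$ is an operator
$\cG\to\widehat\cG$ that supercommutes with them. Its weight is not in $R_+$, so it vanishes by
Proposition \ref{prop:comm}. Thus $T=0$, a contradiction.

Now we pass to the full Fock spaces. Let $uw_+=0$ in $W_z$. We must show $u\ad\phi=0$ on $F$.
Consider a matrix element of $u\ad\phi$. Fix the two oscillator states, the odd charges and the change
of charge. By Theorem \ref{thm:bos}(b) and $b_0+c_0=0$, the even charges $\mu_{r,s}$ enter only
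through $q^{\pm\mu_{r,s}}$. (The generators $h_i$ act on $\phi$ by scalars and can be removed from $u$.)
So the matrix element is a Laurent polynomial in the $q^{\mu_{r,s}}$. If all even charges are at least
the oscillator level, the vector lies in the kernel of every $\eta_0^{r,s}$, and the matrix element
vanishes. Hence it vanishes identically.

Finally, by duality, intertwiners $\sum_aT_a\otimes w_a^*$ correspond bijectively to $U$-linear maps
$W_z\to{\rm Hom}(F,F')$, $w_a\mapsto T_a$. Such a map is determined by the image of $w_+$. \qed

If ${\mathcal Q}$ is a product of screening operators, then ${\mathcal Q}\Phi(z)$ is again an
intertwiner whenever the integrals defining it exist and annihilate total differences.
The projected vertex operators of \cite{K2} are of this form.

\subsection{Typical representation}

Suppose that $W=L(\ell)$ stays irreducible under the subalgebra $U_q(sl(M|N))$, as evaluation modules
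do. Then the $u_a$ can be taken to be words in $f_1,\dots,f_n$. So all components of $\Phi(z)$ are
iterated $q$-commutators (\ref{adj}).

The weight space $W_{-\alpha_i}$ is $\C f_iw_+$. By (\ref{D1}), there is $b_i\neq0$ with
$X^-_{i,m}w_+=b_i^mf_iw_+$ for all $m$. Applying $e_i$, we obtain
\begin{equation}\label{zeta}
l_{i,m}=\frac{[l_im]}{m}\zeta_i^m,\qquad\zeta_i=q^{-l_i}b_i .
\end{equation}
Let $\phi^l(z)$ be the operator $\phi^l(z|-\kappa/2)$ of \cite{AOS,K2}. Up to a scalar on $F(p)$,
it is the operator $\phi_\ell(q^{-k}z)$ with $l_{i,m}=[l_im]/m$. Let $\bar\Lambda_i$ be the $i$-th unit
vector. For $M\neq N$ and regular $k$, (\ref{zeta}) gives
\begin{equation}\label{correct}
\phi_\ell(z)=\ :\prod_{i=1}^n\phi^{l_i\bar\Lambda_i}(q^k\zeta_iz):.
\end{equation}

From now on let $N=1$, so that $n=M$. A finite-dimensional typical module has
$l_1,\dots,l_{M-1}\in\Z_{\geq0}$ and
\begin{equation}\label{typ}
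[l_i+\dots+l_M+M-i]\neq0\qquad(1\leq i\leq M).
\end{equation}
The module $V_\alpha$ has $l=\alpha\bar\Lambda_M$. Its weights are
$-\sum_{a\in I}(\epsilon_a-\epsilon_{M+1})$ for $I\subset\{1,\dots,M\}$, each with multiplicity one.
As in \cite{K2}, we normalize its evaluation module by $\zeta_M=1$. The conjecture of \cite{K3}
takes the $w_+^*$-component to be $\phi^l$ at a single argument, multiplied by screening operators.

\begin{thm}\label{thm:typical}
Let $M\geq2$ and let $k$ be regular.
\begin{enumerate}
\item[(1)] For every typical $\alpha$, the operators
\[
\phi^{-(\alpha+M-1)\bar\Lambda_M}(q^{k+M-1}z)\qquad\mbox{and}\qquad\phi^{\alpha\bar\Lambda_M}(q^kz)
\]
are the lowest components of intertwiners with values in $V_{\alpha,z}$ and $V_{\alpha,z}^{*S}$,
respectively. No relation between $k$ and $\alpha$ is needed.
\item[(2)] Let $W$ be any other typical evaluation module. Let $i<M$ be maximal with $l_i\neq0$. Then
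\[
\zeta_M/\zeta_i=q^{\pm(l_i+l_M+M-i)}\neq1 .
\]
If ${\mathcal Q}$ commutes with the $h_{j,m}$ and $z'\in\C^*$, then a non-zero operator
${\mathcal Q}\phi^l(z')$ is never the $w_+^*$-component of an intertwiner with values in $W_z^{*S}$.
The operator (\ref{correct}) is such a component.
\end{enumerate}
\end{thm}

\pf Write $y_s=X^-_{s,1}$. For adjacent nodes $s,t$ we have $A_{s,t}=-1$. At level zero,
(\ref{D1}) and (\ref{D3}) give
\begin{equation}\label{chain}
[h_{s,1},f_t]=y_t,\qquad\quad y_sf_tu=q\,f_sy_tu\quad\mbox{if }f_su=y_su=0 .
\end{equation}

(1) For $V_{\alpha,z}^{*S}$, apply Theorem \ref{thm:main} with $W=V_\alpha$. For $V_{\alpha,z}$, by
(\ref{dual}) and (\ref{zeta}) it suffices to show that $h_{M,1}$ acts on the lowest vector of
$V_\alpha$ as $[\alpha+M-1]q^{M-1}$.

Let $u_0=w_+$ and $u_{r+1}=f_{r+1}\cdots f_Mu_r$. Then $u_r$ spans the weight space with
$I=\{1,\dots,r\}$. We claim that $h_{M,1}u_r=[\alpha+r]q^ru_r$ for $r\leq M-1$. This holds for
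$r=0$. Assume it for some $r\leq M-2$. Applying $e_M$ shows that
$y_Mu_r=q^{\alpha+2r}f_Mu_r$. The only $f_s$ that does not commute with $h_{M,1}$ is $f_{M-1}$.
So by (\ref{chain}), the eigenvalue on $u_{r+1}$ is
\[
[\alpha+r]q^r+q^{\alpha+2r+1}=[\alpha+r+1]q^{r+1}.
\]
This proves the claim. The lowest vector $u_M=f_Mu_{M-1}$ has the same eigenvalue as $u_{M-1}$.

(2) Put $D=l_i+l_M+M-i$. For $i\leq s\leq M$ let
\[
x_s=(f_{s-1}\cdots f_i)(f_{s+1}\cdots f_M)w_+,\qquad v_s=f_sx_s .
\]
The $x_s$ are non-zero because $[l_i][l_M]\neq0$. We have $f_tw_+=0$ for $i<t<M$. Hence the $v_s$
span the weight space of $-(\alpha_i+\dots+\alpha_M)$. For the same reason $e_tv_s=0$ for $t<s-1$,
while $e_{s-1}v_s$ is a non-zero multiple of $x_{s-1}$ for $s>i$. By (\ref{chain}),
\[
h_{M,1}x_M=([l_M]\zeta_M+q^{M-1-i}b_i)x_M,\qquad
h_{i,1}x_i=([l_i]\zeta_i+q^{M-1-i}b_M)x_i .
\]
Let $v=(y_M-b_Mf_M)x_M$ and $X=X^+_{i,1}-b_ie_i$. Then (\ref{D2}) gives
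\[
e_Mv=(q^D\zeta_i-\zeta_M)x_M,\qquad Xv_i=(q^D\zeta_M-\zeta_i)x_i .
\]
Since $(y_M-b_Mf_M)w_+=0$, every $X^+_{t,m}$ with $t<M$ annihilates $v$. Since $Xf_iw_+=0$, we have
$Xv_s=0$ for $s>i$.

If $v=0$, then $\zeta_M=q^D\zeta_i$. Otherwise write $v=\sum c_sv_s$, and let $s$ be minimal with
$c_s\neq0$. If $s>i$, then $e_{s-1}v\neq0$, which is impossible. So $c_i\neq0$, and $Xv=0$ gives
$\zeta_i=q^D\zeta_M$. In both cases $\zeta_i\neq\zeta_M$, by (\ref{typ}).

By Corollary \ref{cor:sing}, the $w^*_+$-component $T$ of any intertwiner satisfies
$[h_{s,1},T]=q^{3k/2}[l_s]\zeta_sz\,T$. For $T={\mathcal Q}\phi^l(z')$ the left side is
$q^{k/2}[l_s]z'\,T$. Taking $s=i$ and $s=M$ gives $T=0$. The last assertion is
Theorem \ref{thm:main}. \qed

\appendix

\section{Coproduct}

We prove Proposition \ref{prop:cop}. All node indices lie in $\{1,\dots,n\}$. Put
\[
y_j=X^-_{j,1},\quad z_j=X^+_{j,-1},\quad H_j=C^{-1/2}h_{j,1},\quad H'_j=C^{1/2}h_{j,-1},
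\]
and define $\mathsf E_j(x)=[e_j,x]K_j^{-1}$ and $\mathsf F_j(x)=K_j[x,f_j]$.
At most one of these nodes is odd, so no signs occur in $Y_{a,b}$ or $Z_{a,b}$.
For $a<b$, (\ref{D3}) gives
\[
Y_{a,b}=-[f_a,Y_{a+1,b}]_{q^{-\nu_{a+1}}},\qquad Z_{a,b}=-[Z_{a+1,b},e_a]_{q^{\nu_{a+1}}}.
\]
From these formulae, the definitions and (\ref{D2}), we get, up to non-zero constants,
\[
\mathsf E_bY_{a,b}=Y_{a,b-1},\quad\mathsf E_aY_{a,b}=Y_{a+1,b},\quad
\mathsf F_bZ_{a,b}=Z_{a,b-1},\quad\mathsf F_aZ_{a,b}=Z_{a+1,b}.
\]
Also $\mathsf E_jy_j=H_j$ and $\mathsf F_jz_j=H'_j$. Finally $\mathsf F_jZ_{a,b}=0$ for $j\neq a,b$.
For $a<j<b$ this follows from $[Z_{a,j-1}K_j^{-1},e_{j+1}]_{q^{\nu_{j+1}}}=0$.

\medskip\noindent$\bullet$ {\it The coproduct of $H_j$.}
Let $\cN_0$ be generated by $e_1,\dots,e_n$. For $x$ of weight $-\beta$, consider the property
$\Delta(x)\in C\otimes x+U\otimes\cN_0K_\beta$. It holds for $Y_{1,n}$ by (\ref{e0}), and each
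$\mathsf E_j$ preserves it. So it holds for $y_j$ and $H_j$. Applying $1\otimes\varepsilon$
determines the coefficient of $K_\beta$. We obtain
\begin{align}
\Delta(y_j)&=y_j\otimes K_j+C\otimes y_j+(\mbox{second factor of positive height}),\nonumber\\
\Delta(H_j)&\equiv H_j\otimes1+C\otimes H_j+\textstyle\sum_ir_{j,i}\otimes e_i,\label{H}
\end{align}
with some $r_{j,i}\in U$. Here $\equiv$ means equality modulo terms whose second factor lies in
$\cN$ and has height at least $2$.

\medskip\noindent$\bullet$ {\it The coproduct of $H'_j$.}
By (\ref{e0}), $\Delta(Z_{1,n})=Z_{1,n}\otimes C^{-1}+K_\theta^{-1}\otimes Z_{1,n}$. If
$\Delta(x)=\sum u\otimes v$ with homogeneous factors, then
$\Delta(\mathsf F_jx)\in\sum(K_ju\otimes\mathsf F_jv+U\otimes v)$. By descending induction on $b-a$,
\[
\Delta(Z_{a,b})\in(K_a\cdots K_b)^{-1}\otimes Z_{a,b}+U\otimes C^{-1}
+\sum_{[a',b']\supsetneq[a,b]}U\otimes Z_{a',b'} .
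\]
Apply $\mathsf F_j$ to $z_j=Z_{j,j}$ and use the counit again. We obtain
\begin{equation}\label{H'}
\Delta(H_j')\equiv H'_j\otimes C^{-1}+1\otimes H'_j+\textstyle\sum_ir'_{j,i}\otimes z_i .
\end{equation}

\noindent$\bullet$ {\it The coproduct of $X^+_{i,m}$.}
Given $i$, choose $j$ with $A_{i,j}\neq0$. We have
\begin{equation}\label{rec}
[H_j,X^+_{i,m}]=[A_{i,j}]C^{-1}X^+_{i,m+1},\qquad[H_j',X^+_{i,m}]=[A_{i,j}]X^+_{i,m-1}.
\end{equation}
Starting from $e_i$, formulae (\ref{H})--(\ref{rec}) give $\Delta(\cN)\subset U\otimes\cN$. The
algebra $\cN$ acts on a level-zero singular vector by the counit. This proves the formula for
$X^+_{i,m}(v\otimes w)$.

From now on put $C^{1/2}=1$ in the second factor. Apply $\Delta$ to
$[H_j,f_i]=-[A_{i,j}]y_i$ and $[H'_j,y_i]=-[A_{i,j}]Cf_i$, and compare the terms whose second factor
has weight zero. For all $i,j$ this gives
\[
r_{j,i}=-(q-q^{-1})[A_{i,j}]\,y_i,\qquad r'_{j,i}=(q-q^{-1})[A_{i,j}]\,f_i .
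\]
Induction with (\ref{rec}) and (\ref{D2}) now yields
\begin{align*}
\Delta(X^+_{i,m})&\equiv X^+_{i,m}\otimes1+\sum_{s=0}^mC^{(m+3s)/2}\psi^+_{i,m-s}\otimes X^+_{i,s}&&(m\geq0),\\
\Delta(X^+_{i,-m})&\equiv X^+_{i,-m}\otimes1+\sum_{s=1}^mC^{(m-s)/2}\psi^-_{i,s-m}\otimes X^+_{i,-s}&&(m>0).
\end{align*}

\noindent$\bullet$ {\it The action of $h_{i,m}$.}
For $m>0$ we have $C^{m/2}\psi^\pm_{i,\pm m}=\pm(q-q^{-1})[X^+_{i,\pm m},f_i]$. Insert the last two
formulae. Elements of positive height annihilate a singular vector $w$, so
\[
\psi^+_{i,m}(v\otimes w)=\sum_{s=0}^mq^{3ks/2}\psi^+_{i,m-s}v\otimes\psi^+_{i,s}w,\quad
\psi^-_{i,-m}(v\otimes w)=\sum_{s=0}^mq^{-ks/2}\psi^-_{i,s-m}v\otimes\psi^-_{i,-s}w .
\]
Taking logarithms of the generating series finishes the proof. \qed

\section{Casimir operator and Hilbert series}

We prove Lemma \ref{lem:hilb}. The argument follows the pattern of the proofs of denominator
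identities in \cite{Kac,Gorelik}, with the Weyl groupoid in place of the Weyl group.
Let $\mathsf H_\cB$ be the Hilbert series of $\cB$.

\subsection{Casimir operator}

We adapt \cite[\S6.1]{Lusztig}. Consider the double of $\cB$. It is generated by a copy $\cB^+$ in the
$e_i$, a copy $\cB^-$ in the $f_i$, and the Cartan elements, subject to (\ref{chev}). Its Verma
modules have character $e^\Lambda\mathsf H_\cB$. For $x\in\cB^+_{\gamma+\alpha_i}$, (\ref{chev}) gives
\[
(q-q^{-1})[x,f_i]=(\partial^R_ix)K_i-(-1)^{|\alpha_i||\gamma|}K_i^{-1}\partial_i^Lx .
\]
Let $u^\pm_{\gamma,a}$ be dual bases of $\cB^\pm_\gamma$. Let $\tau$ be the anti-homomorphism, without
signs, with $\tau(f_i)=f_iK_i$. Put
\[
\Omega=\sum_\gamma(q-q^{-1})^{{\rm ht}\,\gamma}\sum_a\tau(u^-_{\gamma,a})\,u^+_{\gamma,a}.
\]
Lifting the basis elements to the free algebra, we can apply $\Omega$ to any $\cF(p)$.

In $\Omega f_i$, move $f_i$ past $u^+_{\gamma,a}$. Since $\partial^L_i$ is adjoint to left
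multiplication, the $\partial_i^L$-terms cancel the terms $\tau(u^-)f_iu^+$. Since $\partial_i^R$ is
adjoint to right multiplication, the $\partial_i^R$-terms sum to $f_iK_i\Omega K_i$. Hence
$\Omega f_i=f_iK_i^2\Omega$. So on a module of the double with highest weight $\Lambda$,
$\Omega$ acts on the component $\Lambda-\gamma$ as $q^{2(\Lambda+\rho|\gamma)-(\gamma|\gamma)}$.

Expand the character of the trivial module in Verma characters, as in \cite[\S9.8]{Kac}. Since $q$
is not a root of unity, $e^{-\gamma}$ can occur in $1/\mathsf H_\cB$ only if
$(\gamma|\gamma)=2(\rho|\gamma)$. The classical Casimir operator of $\widehat{sl}(M|N)$ gives the
same condition for $1/\mathsf H$ \cite{Gorelik}. Now $(\delta|\delta)=0$ and
$(\rho|\delta)=g\neq0$. Therefore
\begin{equation}\label{nodelta}
\mbox{neither $1/\mathsf H_\cB$ nor $1/\mathsf H$ contains a term $e^{-m\delta}$ with $m>0$.}
\end{equation}

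\subsection{Reflections}

Extend $\epsilon_j$ to $j\in\Z$ by $\epsilon_{j+n+1}=\epsilon_j-\delta$. Each element $\sigma$ of the
affine symmetric group of period $n+1$ gives a system $\Pi_\sigma$ of simple roots
$\beta_j=\epsilon_{\sigma(j)}-\epsilon_{\sigma(j+1)}$ $(0\leq j\leq n)$. Define $q_{i,j}$,
$\mathsf H_\cB(\Pi_\sigma)$ and $\mathsf H(\Pi_\sigma)$ with $\beta_j$ in place of $\alpha_j$.
For a real root $\beta$, put $\mathsf h(\beta)=1+e^{-\beta}$ if $\beta$ is odd and
$\mathsf h(\beta)=(1-e^{-\beta})^{-1}$ if $\beta$ is even.

We use the reflection theorem for Nichols algebras \cite{Heck,AHS}. Fix $i$, and suppose that
\[
m_j=\min\{m\geq0\,|\,(1+q_{i,i}+\dots+q_{i,i}^m)(1-q_{i,i}^mq_{i,j}q_{j,i})=0\}
\]
is finite for all $j\neq i$. Let $\Pi'$ consist of $-\beta_i$ and the $\beta_j+m_j\beta_i$.
The theorem gives
\[
\mathsf H_\cB(\Pi)/\mathsf h(\beta_i)=\mathsf H_\cB(\Pi')/\mathsf h(-\beta_i).
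\]
For $\Pi=\Pi_\sigma$, we have $m_j=1$ for the two neighbours of $i$ and $m_j=0$ otherwise, except
that $m_j=2$ when $n=1$. So $\Pi'=\Pi_{\sigma s_i}$, where $s_i$ is the adjacent transposition.

The series $\mathsf H$ obeys the same rule, because the positive roots change only by
$\beta_i\mapsto-\beta_i$. Hence the power series
$f=\mathsf H_\cB(\Pi_\sigma)/\mathsf H(\Pi_\sigma)$ does not depend on $\sigma$. If $e^{-\gamma}$
occurs in $f$, then $\gamma$ lies in the positive cone of every $\Pi_\sigma$.

Write $\gamma=\sum_{j=1}^{n+1}c_j\epsilon_j+d\delta$ with $\sum c_j=0$. For integers $t_j$ with
$\sum t_j=0$, take the translation with $\epsilon_{\sigma(j)}=\epsilon_j-t_j\delta$. The coefficient of
$\beta_0$ in $\gamma$ is then $d+\sum c_jt_j$. This is non-negative for all such $t$ only if all
$c_j=0$. So $f$ is a series in $e^{-\delta}$ alone.

Finally, compare the terms $e^{-m\delta}$ in $1/\mathsf H=f\cdot(1/\mathsf H_\cB)$. By
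(\ref{nodelta}) we get $f=1$. \qed

\end{document}
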